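\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Optimal tails under a Lyapunov condition]{Optimal tails for non-Lipschitz observables and the missing factor in Herbst's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For reversible diffusions and jump processes satisfying the entropic inequality, we determine the largest possible tail of an observable obeying the Lyapunov condition of Guillin and Joulin. Our upper and lower bounds on the probability differ by a universal factor, for all values of the parameters and all deviation levels. In particular, Herbst's bound $e^{-x^2/2}$ for Lipschitz observables can always be replaced by $Ce^{-x^2/2}/x$. We solve the same problem under the Poincar\'e inequality.
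\end{abstract}

\maketitle

\section{Introduction}

A concentration inequality bounds $\mu(f-\mu(f)\ge r)$ uniformly over a class of observables $f$. When $\mu$ is the reversible measure of a Markov process with generator $\cL$ and carr\'e du champ $\Gamma$, the basic result is Herbst's, see \cite{ledoux}. If the entropic (or modified log-Sobolev) inequality holds with constant $\rho$, and if $f$ is Lipschitz in the sense that $\Gamma(f,f)\le b$, then this probability is at most $e^{-\rho r^2/(4b)}$.

Many natural observables have an unbounded carr\'e du champ. They have been studied through coarse Ricci curvature \cite{ollivier} and through moment estimates \cite{AS,APS}. Guillin and Joulin \cite{GJ} proposed the condition
\[
\Gamma(f,f)\le -a\,\frac{\cL V}{V}+b ,
\]
where $V$ is a positive function. Their main theorem states that, under the entropic inequality,
\begin{equation}\label{eq:GJ}
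\mu(f-\mu(f)>r)\le \exp\left(-\min\left\{\frac{3\rho r^2}{16b},\frac{r}{2\sqrt a}\right\}\right).
\end{equation}
By a semigroup argument they also obtain the exponent $\rho r^2/(4b+2\rho\sqrt a\,r)$. For the squared distance on a manifold, Liu \cite{liu} later derived the sharp threshold of exponential integrability from a condition of this type.

Bounds that come from the exponential Chebyshev inequality can lose an unbounded factor even when the exponent is the best one: the Gaussian tail has order $e^{-x^2/2}/x$. This missing factor has been recovered for sums of independent variables \cite{pinelis,talagrand}, for Lipschitz functions of Gaussian vectors through covariance representations \cite{BGH}, and for positively curved diffusions through isoperimetry \cite{BL}. To our knowledge it has not been obtained from the log-Sobolev inequality alone, even for Lipschitz functions.

In this paper we find the optimal form of \eqref{eq:GJ}. With no additional hypothesis, we compute the supremum of $\mu(f-\mu(f)\ge r)$ up to a universal multiplicative constant, for every $a$, $b$, $\rho$ and $r$. For $a=0$ it is comparable to the tail of the centered Gaussian law of variance $2b/\rho$. For fixed $a>0$, $b$ and $\rho$, its order as $r\to\infty$ is
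\begin{equation}\label{eq:asymp}
r^{\frac{2b}{a\rho}-1}\,e^{-2r/\sqrt a}.
\end{equation}
As an illustration, take $f(y)=\|y\|^2$ under the standard Gaussian measure on $\R^d$. Here $\rho=2$, and $V=e^{\|y\|^2/4}$ gives $a=16$ and $b=8d$. For large $r$ the bound \eqref{eq:GJ} is $e^{-r/8}$. The quantity \eqref{eq:asymp} is $r^{d/2-1}e^{-r/2}$, which is the true order of the $\chi^2(d)$ tail.

The best exponent is the easy part, since it suffices to integrate exactly the differential inequality of \cite{GJ}. To find the prefactor we run Herbst's argument on $\min(f,s)$ and keep track of the energy of $f$ above the level $s$, which the truncation leaves unused. This energy turns out to be small, and a second application of the entropic inequality converts it into a probability. Exponential weights with a corner are familiar from decay estimates of Agmon type, see for instance \cite{LW}.

Section~\ref{sec:prel} fixes the framework. Section~\ref{sec:main} states the two main results, under the entropic and the Poincar\'e inequality respectively, and proves their upper bounds. Section~\ref{sec:ex} gives the examples that prove the lower bounds, and shows that reversibility cannot be dropped.

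\section{Preliminaries}\label{sec:prel}

We write $A\lesssim B$ if $A\le CB$ for a universal constant $C$, and $A\asymp B$ if also $B\lesssim A$.

\subsection{Functional inequalities}
We consider a Markov process on a Polish space, with generator $\cL$ and reversible probability measure $\mu$, of one of the two types described below. Its Dirichlet form is $\cE(f,g)=\mu(\Gamma(f,g))$. The domain $\cD\subset L^2(\mu)$ of $\cE$ contains the constants and is stable under composition with Lipschitz maps. We abbreviate $\Gamma(f)=\Gamma(f,f)$ and $\cE(f)=\cE(f,f)$.

The \emph{entropic inequality} with constant $\rho>0$ is
\begin{equation}\label{eq:ent}
\rho\,\Ent_\mu(h)\le\cE(h,\log h),\qquad h>0,\quad h,\log h\in\cD,
\end{equation}
where $\Ent_\mu(h)=\mu(h\log h)-\mu(h)\log\mu(h)$. The \emph{Poincar\'e inequality} with constant $\lambda_1>0$ is
\begin{equation}\label{eq:poinc}
\lambda_1\Var_\mu(g)\le\cE(g),\qquad g\in\cD .
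\end{equation}
The constants need not be the best ones. By linearization, \eqref{eq:ent} implies \eqref{eq:poinc} with $\lambda_1=\rho/2$. We also recall that $\Ent_\mu(h)\ge\mu(hg)$ whenever $\mu(e^g)\le1$.

\subsection{Diffusion processes}
For a diffusion we use only the chain rule, see \cite[Chapter I]{BH}. If $f\in\cD$, then $\Gamma(f)=0$ a.e.\ on each level set of $f$, and
\[
\Gamma(\phi(f),\chi(f))=\phi'(f)\chi'(f)\Gamma(f)
\]
for Lipschitz, piecewise $C^1$ functions $\phi,\chi$. In this case \eqref{eq:ent} is the usual log-Sobolev inequality.

\subsection{Markov jump processes}
Here $\cL f(\xi)=\int(f(\eta)-f(\xi))\,Q_\xi(d\eta)$, the measure $\mu(d\xi)Q_\xi(d\eta)$ is symmetric, and
\[
\Gamma(f,g)(\xi)=\frac12\int(f(\eta)-f(\xi))(g(\eta)-g(\xi))\,Q_\xi(d\eta).
\]
Neither the rates nor the sizes of the jumps are assumed to be bounded. Since $4(\sqrt u-\sqrt v)^2\le(u-v)\log(u/v)$, we have
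\begin{equation}\label{eq:SV}
4\,\cE(\sqrt h)\le\cE(h,\log h),
\end{equation}
which is an equality for diffusions. The next lemma allows us to treat both types of processes at once.

\begin{lemma}\label{lem:comp}
Let $\phi,\chi:\R\to\R$ be Lipschitz and let $w:\R\to[0,\infty)$ be bounded. Assume that, outside a finite set, $\phi,\chi$ are $C^1$ and $w$ is continuous. If
\begin{equation}\label{eq:comp}
(\phi(y)-\phi(z))(\chi(y)-\chi(z))\le(y-z)^2\,\frac{w(y)+w(z)}2,\qquad y>z,
\end{equation}
then $\cE(\phi(f),\chi(f))\le\mu(w(f)\Gamma(f))$ for every $f\in\cD$.
\end{lemma}

\begin{proof}
For a jump process, apply \eqref{eq:comp} to the values $f(\xi),f(\eta)$ and integrate against the symmetric measure $\frac12\mu(d\xi)Q_\xi(d\eta)$. For a diffusion, letting $z\to y$ gives $\phi'\chi'\le w$ outside a finite set, and the chain rule applies.
\end{proof}

\section{Main results}\label{sec:main}

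A \emph{test function} is a continuous function $V>0$ in the extended domain of the generator. This means that $V(X_t)-V(X_0)-\int_0^t\cL V(X_s)\,ds$ is a local martingale for the stationary process $(X_t)$. We use the following half of the Donsker--Varadhan formula, see \cite[Lemma 3.1]{GJ}: if $\cL V/V$ is bounded above, then
\begin{equation}\label{eq:DV}
\mu\left(-\frac{\cL V}{V}\,g^2\right)\le\cE(g),\qquad g\in\cD .
\end{equation}

\begin{defi}[\cite{GJ}]
Let $a\ge0$, $b>0$, and let $V$ be a test function. The class $\cL_V(a,b)$ consists of the functions $f\in\cD$ such that $\Gamma(f)\le-a\,\cL V/V+b$ almost everywhere.
\end{defi}

By \eqref{eq:DV}, every $f\in\cL_V(a,b)$ satisfies
\begin{equation}\label{eq:form}
\mu(g^2\,\Gamma(f))\le a\,\cE(g)+b\,\mu(g^2),\qquad g\in\cD,
\end{equation}
and our upper bounds use nothing else about $f$. For $f\in\cD$, $\lambda>0$ and $s\in\R$, set
\[
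h_{\lambda,s}=e^{-\lambda(s-f)_+},\qquad G(s)=\mu\left(\Gamma(f)1_{\{f\ge s\}}\right).
\]
The function $h_{\lambda,s}$, its square root and its logarithm all belong to $\cD$. The key lemma measures the energy saved by truncation.

\begin{lemma}\label{lem:key}
For $h=h_{\lambda,s}$ we have
\[
\cE(h,\log h)+\frac{\lambda^2}{2}\,G\left(s+\frac1\lambda\right)\le\lambda^2\mu(h\,\Gamma(f)).
\]
\end{lemma}

\begin{proof}
Replacing $f$ by $\lambda(f-s)$, we may assume $\lambda=1$ and $s=0$. We check \eqref{eq:comp} for $\chi(y)=\min(y,0)$, $\phi=e^\chi$ and $w=\phi-\frac12 1_{[1,\infty)}$. Let $y>z$. If $z\ge0$, the left side vanishes. If $y<1$, we use $(e^u-e^v)(u-v)\le(u-v)^2(e^u+e^v)/2$ and the fact that $\chi$ is $1$-Lipschitz. If $z<0$ and $y\ge1$, the left side is at most
\[
|z|\le\frac{(1+|z|)^2}4\le(y-z)^2\,\frac{w(y)}2 .\qedhere
\]
\end{proof}

The second lemma turns energy into probability. Its lower bound on the entropy is the one used in capacity criteria for the log-Sobolev inequality \cite{BR}. The parameter $N$ is needed when $a\rho/b$ is large.

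\begin{lemma}\label{lem:cap}
Assume \eqref{eq:ent} with $\rho=2$. Let $f\in\cD$ and $r>0$ satisfy $\mu(f\le r/2)\ge1/2$ and $P:=\mu(f\ge r)>0$. Then for all $\lambda>0$ and $N\ge0$,
\[
\frac P4\log\frac1P\le e^{-\lambda r-N}+32\left(\lambda^2+\frac{4N}{r^2}\right)\mu\left(h_{2\lambda,r}\,\Gamma(f)\right).
\]
\end{lemma}

\begin{proof}
Let $\beta=4N/r^2$. For $y\ge0$ put $\theta(y)=\sqrt\beta\min(y,r/2)$ and $\psi(y)=2\lambda y+\theta(y)^2$, and let $k=e^{-\psi((r-f)_+)}$. For $d>0$,
\[
0\le D:=\psi(y+d)-\psi(y)\le2\left(\lambda+\sqrt\beta\,\theta(y)\right)d+\beta d^2 .
\]
If $0\le D\le p+q$ with $p,q\ge0$, then $\min(D,D^2)\le4p^2+2q$. Therefore
\begin{align*}
\left(e^{-\psi(y)}-e^{-\psi(y+d)}\right)D&\le e^{-\psi(y)}\min(D,D^2)\\
&\le e^{-2\lambda y-\theta(y)^2}\left(32\lambda^2+32\beta\theta(y)^2+2\beta\right)d^2\\
&\le32(\lambda^2+\beta)\,e^{-2\lambda y}d^2 .
\end{align*}
Lemma~\ref{lem:comp} with $w(y)=64(\lambda^2+\beta)e^{-2\lambda(r-y)_+}$, together with \eqref{eq:ent}, gives
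\[
\Ent_\mu(k)\le32(\lambda^2+\beta)\,\mu(h_{2\lambda,r}\Gamma(f)).
\]
Now let $g=\log(1+\frac1{4P})1_{\{f\ge r\}}-(\log2)1_{\{f\le r/2\}}$, so that $\mu(e^g)\le1$. We have $k=1$ on $\{f\ge r\}$ and $k\le e^{-\lambda r-N}$ on $\{f\le r/2\}$. Hence
\[
\Ent_\mu(k)\ge\mu(kg)\ge P\log\left(1+\frac1{4P}\right)-e^{-\lambda r-N}.
\]
Finally $\log(1+\frac1{4P})\ge\frac14\log(1+\frac1P)$ by concavity.
\end{proof}

To state the first theorem we define, for $c\ge0$ and $x\ge0$,
\[
F_c(x)=\int_0^x\sqrt{1+c^2y^2}\,dy
\]
and
\[
M_c(x)=\begin{cases}\dfrac1{(1+x)(1+cx)}&\text{if }c\le1,\\[3mm]
\dfrac1{c^2(1+x^2+\log c)}+\dfrac1{1+F_c(x)^2}&\text{if }c>1.\end{cases}
\]
Since $F_c$ is a bijection of $[0,\infty)$, the theorem covers every deviation level.

\begin{theo}\label{th:main}
There is a universal constant $C$ with the following property. Let $a\ge0$, $b>0$, $\rho>0$ and $x\ge0$, and set
\[
\sigma=\sqrt{\frac{2b}\rho},\qquad c=\sqrt{\frac{a\rho}{8b}} .
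\]
\begin{enumerate}
\item[(i)] If \eqref{eq:ent} holds and $f\in\cL_V(a,b)$, then
\[
\mu\left(f-\mu(f)\ge\sigma F_c(x)\right)\le\min\{1,\,CM_c(x)\}\,e^{-x^2/2}.
\]
\item[(ii)] There exist a process satisfying \eqref{eq:ent}, a test function $V$ and an observable $f\in\cL_V(a,b)$ such that
\[
\mu\left(f-\mu(f)\ge\sigma F_c(x)\right)\ge C^{-1}M_c(x)\,e^{-x^2/2}.
\]
\end{enumerate}
\end{theo}

\begin{proof}
Replacing $\cL$ by $(2/\rho)\cL$ and $f$ by $f/\sigma$ reduces both assertions to the case
\begin{equation}\label{eq:norm}
\rho=2,\qquad b=\sigma=1,\qquad a=4c^2 .
\end{equation}
Assertion (ii) is proved in Sections~\ref{sec:OU} and \ref{sec:resample}. To prove (i), assume $\mu(f)=0$. Taking $g=1$ in \eqref{eq:form} gives $\Var_\mu(f)\le\cE(f)\le1$, so by Cantelli's inequality
\begin{equation}\label{eq:cantelli}
\mu(f\ge r)\le\frac1{1+r^2},\qquad r\ge0 .
\end{equation}

\emph{Step 1: the exponent.} Let $\lambda>0$ with $c\lambda<1$, and let $h=h_{\lambda,s}$. By \eqref{eq:form} and \eqref{eq:SV},
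\[
\mu(h\Gamma(f))\le c^2\cE(h,\log h)+\mu(h).
\]
Inserting this in Lemma~\ref{lem:key} and using \eqref{eq:ent}, we get
\begin{equation}\label{eq:master}
\frac{\Ent_\mu(h)}{t_\lambda}+\frac12\,G\left(s+\frac1\lambda\right)\le\mu(h),\qquad t_\lambda:=\frac{\lambda^2}{2(1-c^2\lambda^2)} .
\end{equation}
We first discard $G$ and follow Herbst's argument, as in \cite{GJ}. The function $\lambda\mapsto\lambda^{-1}\log\mu(e^{\lambda\min(f,s)})$ has derivative $\Ent_\mu(h)/(\lambda^2\mu(h))\le t_\lambda/\lambda^2$, and its limit at $0$ is $\mu(\min(f,s))\le0$. Integrating and letting $s\to\infty$, we obtain
\begin{equation}\label{eq:laplace}
\log\mu(e^{\lambda f})\le\Lambda(\lambda):=\frac\lambda2\int_0^\lambda\frac{du}{1-c^2u^2}.
\end{equation}
Note that $\lambda\Lambda'(\lambda)-\Lambda(\lambda)=t_\lambda$, and that $\Lambda''(\lambda)=(1-c^2\lambda^2)^{-2}$ is non-decreasing.

The case $x=0$ is trivial. From now on we fix $x>0$ and put
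\[
\lambda=\frac x{\sqrt{1+c^2x^2}},\qquad t=\frac{x^2}2,\qquad r=F_c(x),\qquad P=\mu(f\ge r).
\]
Then $t_\lambda=t$. Moreover $\frac d{dx}\Lambda'(\lambda)=\sqrt{1+c^2x^2}$, so $\Lambda'(\lambda)=r$. Thus $\lambda r-\Lambda(\lambda)=t$, and \eqref{eq:laplace} yields $P\le e^{-t}$.

It remains to show that $P\lesssim M_c(x)e^{-t}$. For $x\le2$ this is immediate if $c\le1$, and it follows from \eqref{eq:cantelli} if $c>1$. So we assume $x\ge2$ and $P>0$.

\emph{Step 2: the energy near the level $r$.} Put
\[
\omega=\lambda\sqrt{\Lambda''(\lambda)}=x\sqrt{1+c^2x^2}=\frac{2t}\lambda\ge2 .
\]
Let $u\ge0$, $s=r-u/\lambda$ and $h=h_{\lambda,s}$, so that $h\le e^{\lambda(f-s)}$. For $\delta\in[0,1)$, \eqref{eq:laplace} and Taylor's formula give
\begin{align*}
\log\mu(h^{1-\delta})&\le\Lambda(\lambda)-\delta\lambda r+\frac{\delta^2\omega^2}2-(1-\delta)(\lambda r-u)\\
&\le u-t+\frac{\delta^2\omega^2}2 .
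\end{align*}
We take $\delta=0$, and then $\delta=1/\omega$ together with $\log(1/h)\le h^{-\delta}/(e\delta)$. This gives
\begin{equation}\label{eq:hlogh}
\mu(h)\le e^{u-t},\qquad\mu\left(h\log\frac1h\right)\le\frac{\omega}{\sqrt e}\,e^{u-t}.
\end{equation}
Consequently $\Ent_\mu(h)\ge(t-u)\mu(h)-\omega e^{u-t}$. Since also $\Ent_\mu(h)\ge0$, \eqref{eq:master} implies
\[
\frac12\,G\left(r-\frac{u-1}\lambda\right)\le\min\left\{1,\frac{u+\omega}t\right\}e^{u-t}\le(1+u)\min\left\{1,\frac2\lambda\right\}e^{u-t}.
\]
We apply this with $u+1$ in place of $u$ and integrate:
\begin{equation}\label{eq:energy}
\mu(h_{2\lambda,r}\Gamma(f))=\int_0^\infty2e^{-2u}\,G\left(r-\frac u\lambda\right)du\le12e\min\left\{1,\frac2\lambda\right\}e^{-t}.
\end{equation}

\emph{Step 3: the prefactor.} Since $r\ge x\ge2$, \eqref{eq:cantelli} gives $\mu(f\le r/2)\ge1/2$. Also $\lambda r\ge t$. By Lemma~\ref{lem:cap} and \eqref{eq:energy}, for every $N\ge0$,
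\[
P\log\frac1P\lesssim\left(e^{-N}+\min\{\lambda,\lambda^2\}+\frac N{r^2}\right)e^{-t}.
\]
If $c\le1$, take $N=0$. As $\lambda\ge2/\sqrt5$ and $\log(1/P)\ge t$, we find
\[
P\lesssim\frac\lambda t\,e^{-t}=\frac2\omega\,e^{-t}\lesssim M_c(x)e^{-t}.
\]
If $c>1$, take $N=2\log c$. We have $\lambda\le1/c$ and $r\ge cx^2/2\ge c$. Hence $1/P\ge\max(e^t,c^2)$ by Step 1 and \eqref{eq:cantelli}, and so $\log(1/P)\gtrsim1+x^2+\log c$. It follows that
\[
P\lesssim\frac{c^{-2}+r^{-2}\log c}{1+x^2+\log c}\,e^{-t}\lesssim M_c(x)e^{-t}.\qedhere
\]
\end{proof}

\begin{remark}
The bound $e^{-x^2/2}$ already contains both estimates of \cite{GJ} quoted in the introduction. The first follows from $\Lambda(\lambda)\le2\lambda^2/3$ for $c\lambda\le1/2$. For the second, $F_c(x)\le x+cx^2/2$ implies $x^2/2\ge\rho r^2/(4b+\rho\sqrt a\,r)$ when $r=\sigma F_c(x)$.

For fixed $c>0$ and $x\to\infty$, we have $F_c(x)=cx^2/2+(\log x)/(2c)+O(1)$, and $M_c(x)$ has order $x^{-2}$. Since $\sigma c=\sqrt a/2$ and $1/(4c^2)=2b/(a\rho)$, this gives \eqref{eq:asymp}.
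\end{remark}

\begin{remark}
Let $\gamma$ be the standard Gaussian measure on $\R$. For $a=0$, the theorem says that \eqref{eq:ent} and $\Gamma(f)\le b$ imply
\[
\mu(f-\mu(f)\ge\sigma x)\lesssim\gamma([x,\infty)),\qquad x\ge0 .
\]
On the discrete cube this extends to all functions with bounded carr\'e du champ, with a worse constant, the inequality of Pinelis \cite{pinelis} for Rademacher sums.

For diffusions with $a=0$ the proof shortens and gives a small constant. Under \eqref{eq:norm}, with $\mu(f)=0$, $x>1$ and $h=h_{x,x}$, the chain rule gives $\Ent_\mu(h)\le t(\mu(h)-P)$. Combining this with \eqref{eq:hlogh}, which only requires $\omega>1$, we get
\[
\mu(f-\mu(f)\ge\sigma x)\le\frac2{\sqrt e}\,\frac{e^{-x^2/2}}x .
\]
We do not determine the best numerical constants, here or in Theorem~\ref{th:main}.
\end{remark}

Lemma~\ref{lem:key} also settles the problem under the Poincar\'e inequality.

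\begin{theo}\label{th:poinc}
There is a universal constant $C$ with the following property. Let $a\ge0$, $b>0$, $\lambda_1>0$ and $r\ge0$, and set
\[
v=\frac b{\lambda_1},\qquad\ell=\frac12\sqrt{a+v},\qquad T(r)=\frac v{v+\min(r,\ell)^2}\,e^{-r/\ell}.
\]
\begin{enumerate}
\item[(i)] If \eqref{eq:poinc} holds and $f\in\cL_V(a,b)$, then $\mu(f-\mu(f)\ge r)\le C\,T(r)$.
\item[(ii)] There exist a process satisfying \eqref{eq:poinc}, a test function $V$ and an observable $f\in\cL_V(a,b)$ such that $\mu(f-\mu(f)\ge r)\ge C^{-1}T(r)$.
\end{enumerate}
\end{theo}

\begin{proof}
Replacing $\cL$ by $\cL/\lambda_1$ and $f$ by $f/\sqrt v$, we may assume
\begin{equation}\label{eq:norm2}
\lambda_1=b=v=1,\qquad a=4\ell^2-1,\qquad\ell\ge1/2 .
\end{equation}
Assertion (ii) is proved in Section~\ref{sec:gap}. For (i), let $\mu(f)=0$. The bound \eqref{eq:cantelli} still holds and settles the case $r\le3\ell$, so assume $r\ge3\ell\ge\ell+1$.

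Let $g=\sqrt{h_{\lambda,s}}$. By \eqref{eq:form} and \eqref{eq:poinc}, $\mu(g^2\Gamma(f))\le4\ell^2\cE(g)+\mu(g)^2$. Lemma~\ref{lem:key} and \eqref{eq:SV} then give
\begin{equation}\label{eq:master2}
4(1-\ell^2\lambda^2)\,\cE(g)+\frac{\lambda^2}2\,G\left(s+\frac1\lambda\right)\le\lambda^2\mu(g)^2 .
\end{equation}
Write $Z(\lambda)=\mu(e^{\lambda\min(f,s)})$. For $\lambda\le1/(2\ell)\le1$, \eqref{eq:master2} implies $3\Var_\mu(g)\le\lambda^2\mu(g)^2$, whence $Z(\lambda)\le e^{\lambda^2/3}Z(\lambda/2)^2$. We iterate as in \cite{AS}. Since $2^n\log Z(\lambda/2^n)\to\lambda\mu(\min(f,s))\le0$, we obtain $Z(1/(2\ell))\le e^{2/3}$.

Next we use \eqref{eq:master2} at the critical value $\lambda=1/\ell$:
\[
G(s+\ell)\le2e^{-s/\ell}Z(1/(2\ell))^2\lesssim e^{-s/\ell},\qquad s\in\R .
\]
The function $k=(1-(r-f)_+/\ell)_+$ vanishes on $\{f\le1\}$, which has measure at least $1/2$. Thus $\mu(k)^2\le\mu(k^2)/2$. By \eqref{eq:poinc} and Lemma~\ref{lem:comp} with $w=2\ell^{-2}1_{[r-\ell,\infty)}$,
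\[
\mu(f\ge r)\le\mu(k^2)\le2\cE(k)\le4\ell^{-2}G(r-\ell)\lesssim\ell^{-2}e^{-r/\ell}\lesssim T(r).\qedhere
\]
\end{proof}

\begin{remark}
Under the Poincar\'e inequality, \cite[Theorem 3.11]{GJ} gives the exponential rate $\sqrt{3/(16v)}$, provided that $a\le v/3$. Theorem~\ref{th:poinc} needs no such restriction and identifies the optimal rate as $2/\sqrt{a+v}$. For $a=0$ the threshold $2\sqrt{\lambda_1/b}$ is classical, see \cite{BobL,Sch}.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Diffusion processes}

\subsubsection{Extremal observables for the Ornstein--Uhlenbeck process}\label{sec:OU}
We work under \eqref{eq:norm}, fix $x\ge0$ and write $F=F_c$. Let $\cL g=g''-yg'$ on $\R$, so that $\mu=\gamma$ and $\Gamma(g)=g'^2$. By Gross's theorem \cite{gross}, \eqref{eq:ent} holds with $\rho=2$. Recall that $\gamma([y,\infty))\asymp e^{-y^2/2}/(1+y)$ for $y\ge0$.

For $V_0(y)=e^{y^2/4}$,
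\begin{equation}\label{eq:V0}
-4c^2\,\frac{\cL V_0}{V_0}+1=1-2c^2+c^2y^2 .
\end{equation}
Let $q(y)$ be the square root of this quantity wherever it is non-negative. Since $q^2=F'^2-2c^2$ and $\sqrt{1-z}\ge1-z/2-z^2/2$ on $[0,1]$, we have for such $y\ge0$
\begin{equation}\label{eq:q}
q\ge F'-\frac{c^2}{F'}-\frac{2c^4}{F'^3}.
\end{equation}

\emph{The case $c^2\le1/2$.} The function $f(y)=\int_0^yq$ is odd, increasing and belongs to $\cL_{V_0}(4c^2,1)$. Integrating \eqref{eq:q} gives
\[
f(x)\ge F(x)-c\arsinh(cx)-2c^3\ge F(x)-c\left(\arsinh(cx)+1\right).
\]
Define $y\in[x,x+2]$ by $y^2=x^2+2\arsinh(cx)+2$. Since $q(z)\ge cz$, we have $f(y)\ge f(x)+c(y^2-x^2)/2\ge F(x)$. Hence
\[
\gamma(f-\gamma(f)\ge F(x))\ge\gamma([y,\infty))\gtrsim\frac{e^{-x^2/2}}{(1+x)(1+cx)}=M_c(x)e^{-x^2/2}.
\]

\emph{The case $c^2>1/2$.} Now \eqref{eq:V0} is negative near the origin, so $V_0$ has to be modified there. Let $W\ge1$ be the even function defined by
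\[
W(0)=1,\qquad W'(y)=\frac{e^{y^2/2}}{4c^2}\int_0^ye^{-z^2/2}\,dz .
\]
It satisfies $4c^2\cL W=1\le W$. We have $W'(z)\le W'(y)e^{(z^2-y^2)/2}$ for $0\le z\le y$, and $\int_0^ye^{z^2/2}dz\sim e^{y^2/2}/y$ at infinity. So there is a universal $y_*\ge2$ such that
\begin{equation}\label{eq:W}
W(y)\le1+\frac3{2y}\,W'(y),\qquad y\ge y_* .
\end{equation}
Let $p=W'/W$. Then $p(y)<y/2$ for small $y>0$, because $p'(0)=1/(4c^2)<1/2$. By \eqref{eq:W}, $p(y)>y/2$ for large $y$. Let $y_0$ be the first positive solution of $p(y)=y/2$. Then $p'(y_0)\ge1/2$, and therefore
\[
\frac1{4c^2}\ge\frac{\cL W}W(y_0)=p'(y_0)-\frac{y_0^2}4\ge\frac12-\frac{y_0^2}4 .
\]
This shows that \eqref{eq:V0} is non-negative for $|y|\ge y_0$.

Let $V=W$ on $[-y_0,y_0]$ and $V=W(y_0)V_0/V_0(y_0)$ elsewhere. This function is $C^1$ and piecewise $C^2$, hence a test function by It\^o's formula. The quantity $-4c^2\cL V/V+1$ is non-negative, and equals $q^2$ for $|y|>y_0$. With $y_1=\max(y_0,y_*)$, the non-decreasing function
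\[
f(y)=\int_{y_1}^{\max(y,y_1)}q(z)\,dz
\]
therefore belongs to $\cL_V(4c^2,1)$.

We claim that
\begin{equation}\label{eq:y1}
e^{y_1^2/2}\lesssim c^2y_1 .
\end{equation}
This is clear if $y_1=y_*$. Otherwise \eqref{eq:W} and $W(y_0)=2W'(y_0)/y_0$ give $W'(y_0)\le2y_0$, which implies the claim. Since $\log y\le y^2/4$, we deduce that $y_1^2\lesssim1+\log_+c$, and in particular $y_1\lesssim c$.

We have $q(z)\le cz$ for $z\ge y_1$, so $\gamma(f)\le c/2$. By \eqref{eq:q}, $q(z)\ge F'(z)-c/z-2c/z^3$ for $z\ge y_1$. Finally $F(y_1)\le y_1+cy_1^2/2$, and $F(y)\ge F(x)+c(y^2-x^2)/2$ for $y\ge x$. Hence there is a universal $K>0$ such that, for $y\ge\max(x,y_1)$,
\[
f(y)-\gamma(f)\ge F(x)+c\left[\frac{y^2-x^2-y_1^2}2-\log\frac y{y_1}-K\right].
\]
The bracket is negative at $\sqrt{x^2+y_1^2}$ and tends to infinity, so it vanishes at some larger $y$. Using $\log y\le y^2/4$ again, this $y$ satisfies $y^2\lesssim x^2+y_1^2$. By \eqref{eq:y1},
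\begin{equation}\label{eq:lowOU}
\gamma(f-\gamma(f)\ge F(x))\gtrsim\frac{e^{-y^2/2}}y=\frac{y_1e^{-K-y_1^2/2}}{y^2}\,e^{-x^2/2}\gtrsim\frac{e^{-x^2/2}}{c^2(1+x^2+\log_+c)} .
\end{equation}
This completes the proof of Theorem~\ref{th:main}(ii) for $c\le1$. It also covers the case $x\ge c>1$, since then $F(x)^2\ge c^2x^4/4\gtrsim c^2(1+x^2+\log c)$. The remaining case is treated with a jump process in Section~\ref{sec:resample}.

\subsubsection{A non-reversible perturbation}
It is noted in \cite{GJ} that the method used there requires reversibility. In fact the conclusion itself fails without it. On $\R^d$ let
\[
\cL=\Delta-\langle y,\nabla\rangle+\langle Ay,\nabla\rangle,\qquad A_{ii}=0,\quad A_{ij}=\frac{3d}{4(i-j)}\quad(i\ne j).
\]
Since $A$ is skew-symmetric, the standard Gaussian measure is invariant. Moreover $\Gamma(f)=\|\nabla f\|^2$, so \eqref{eq:ent} holds with $\rho=2$. Take
\[
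f(y)=\frac1d\Big(\sum_iy_i\Big)^2,\qquad V(y)=e^{\|y\|^2/4-\langle Sy,y\rangle},\qquad S=\frac{\operatorname{diag}(1,\dots,d)}{6d}.
\]
The matrix $SA-AS$ has zero diagonal and all other entries equal to $1/8$. Thus $2\langle Ay,Sy\rangle=(d\,f-\|y\|^2)/8$, and
\[
-\frac{\cL V}V=-\frac d2+2\operatorname{tr}S+\frac{\|y\|^2}4-4\|Sy\|^2+\frac{d\,f-\|y\|^2}8\ge\frac d8\,f-\frac d2 .
\]
As $\Gamma(f)=4f$, the Lyapunov condition holds with $a=32/d$ and $b=16$. But $f$ has the $\chi^2(1)$ law for every $d$, so no exponential rate of order $1/\sqrt a$ can hold.

\subsection{Birth-death processes}
The last two examples share a construction. Given $R,m,A>0$ and an integer $n$, put $\tau=R/(2mn)$. On $\{0,\dots,n\}$ let
\[
f(i)=\frac{Ri}n,\qquad V(i)=e^{\tau i}.
\]
For a positive probability $\mu$, to be chosen later, consider the birth-death process with rates given by
\[
\mu(i-1)Q_{i-1}(i)=\mu(i)Q_i(i-1)=\frac A\tau\,e^{-(2i-1)\tau},\qquad1\le i\le n .
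\]
Its Dirichlet form $\cE_0$ does not depend on $\mu$, and neither do the numbers $\alpha_i=\mu(i)\Gamma(f)(i)$ and $\beta_i=-\mu(i)\cL V(i)/V(i)$. By \eqref{eq:DV},
\begin{equation}\label{eq:hardy}
\sum_{i=0}^n\beta_i\,g(i)^2\le\cE_0(g)\quad\text{for all }g.
\end{equation}
For $0<i<n$, a direct computation gives
\[
\beta_i=\frac{2A}\tau(\cosh\tau-1)\,e^{-f(i)/m},\qquad\frac{\alpha_i}{\beta_i}=\frac{2m^2\tau^2\cosh\tau}{\cosh\tau-1}.
\]
The last ratio tends to $4m^2$ as $n\to\infty$. At the endpoints, $\alpha_0$ and $\alpha_n$ tend to $0$, while
\[
\beta_0=-A\,\frac{1-e^{-\tau}}\tau\to-A,\qquad\beta_n=Ae^{-R/m}\,\frac{e^\tau-1}\tau\to Ae^{-R/m}.
\]

\subsubsection{Birth, death and resampling}\label{sec:resample}
We work under \eqref{eq:norm} with $c>1$. Given $r\ge0$, choose
\[
R=r+1,\qquad\frac1m=\frac1c+\frac1R,\qquad A=\frac1{16c^2},\qquad p=\frac{e^{-R/m}}{8R^2}.
\]
Since $m<c$, we can fix $n$ so large that
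\begin{equation}\label{eq:slack}
\alpha_0-4c^2\beta_0<\frac12,\qquad\alpha_i-4c^2\beta_i<0\quad(0<i<n),\qquad\alpha_n-4c^2\beta_n<-pR^2 .
\end{equation}
Let $\mu$ give mass $p$ to $n$, mass $\varepsilon$ to each interior point, and the remaining mass to $0$. Add to the generator the resampling term $g\mapsto2(\mu(g)-g)$. The new process is reversible. It satisfies \eqref{eq:ent} with $\rho=2$, because by Jensen's inequality
\[
\cE(h,\log h)\ge2\Cov_\mu(h,\log h)\ge2\Ent_\mu(h).
\]
Its carr\'e du champ is given by
\[
\mu(i)\Gamma(f)(i)=\alpha_i+\mu(i)\sum_j\mu(j)(f(j)-f(i))^2 .
\]
As $\varepsilon\to0$, the added term tends to $0$ at interior points, and to $p(1-p)R^2\le pR^2\le1/8$ at both endpoints. Also $\mu(0)\to1-p\ge7/8$ and $\mu(f)\to pR\le1/8$. By \eqref{eq:slack}, for small $\varepsilon$ we therefore have $\mu(f)\le1$ and
\[
\mu(i)\Gamma(f)(i)\le4c^2\beta_i+\mu(i),\qquad0\le i\le n .
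\]
Together with \eqref{eq:hardy} and $\cE_0\le\cE$, this proves \eqref{eq:form}. In other words, the top eigenvalue of the symmetric operator $g\mapsto4c^2\cL g+\Gamma(f)g$ is at most $1$. If $\widetilde V>0$ is its Perron--Frobenius eigenvector, then $f\in\cL_{\widetilde V}(4c^2,1)$. Finally,
\begin{equation}\label{eq:lowjump}
\mu(f-\mu(f)\ge r)\ge p\gtrsim\frac{e^{-r/c}}{1+r^2}.
\end{equation}

Now let $x\le c$ and $r=F_c(x)$. Then $r/c\le1+x^2/2$, so \eqref{eq:lowjump} provides the second term of $M_c(x)e^{-x^2/2}$, while \eqref{eq:lowOU} provides the first. Choosing the better of the two examples completes the proof of Theorem~\ref{th:main}(ii).

\subsubsection{Extremal chains for the Poincar\'e inequality}\label{sec:gap}
We work under \eqref{eq:norm2} and return to the process without resampling. Choose
\[
R=r+\ell,\qquad\frac1m=\frac1\ell+\frac1R,\qquad A=\frac1{16\ell^2}\le\frac14 .
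\]
As $n\to\infty$, the measure $\sum_{i\ge1}\beta_i\delta_{f(i)}$ converges weakly on $[0,R]$ to
\[
\frac A{2m}\,e^{-y/m}\,dy+Ae^{-R/m}\delta_R .
\]
The limit gives mass at most $Ae^{-y/m}$ to $[y,R]$. Its total mass is thus at most $1/4$, and its first moment at most $\ell/4$. For large $n$ we can therefore define a probability by $\mu(i)=\beta_i$ for $i\ge1$, and it satisfies $\mu(0)\ge1/2$ and $\mu(f)\le\ell$.

Applying \eqref{eq:hardy} to $g-g(0)$ gives $\Var_\mu(g)\le\mu((g-g(0))^2)\le\cE_0(g)$, which is \eqref{eq:poinc}. At $i\ge1$ the Lyapunov condition reads $\alpha_i/\beta_i\le4\ell^2$, and at $0$ it reads $\alpha_0-a\beta_0\le\mu(0)$. Both hold for large $n$, since $m<\ell$ and $aA<1/4$. Hence $f\in\cL_V(a,1)$ and
\[
\mu(f-\mu(f)\ge r)\ge\beta_n\ge Ae^{-R/m}=\frac{e^{-2}}{16\ell^2}\,e^{-r/\ell}.
\]
This proves Theorem~\ref{th:poinc}(ii) when $r\ge\ell$ or $\ell\le2$.

If $r<\ell$ and $\ell>2$, put $c=\sqrt a/2$, so that $c\ge\ell/2>1$. The process of Section~\ref{sec:resample} satisfies \eqref{eq:poinc} with $\lambda_1=1$, and \eqref{eq:lowjump} gives $\mu(f-\mu(f)\ge r)\gtrsim1/(1+r^2)\ge T(r)$. This finishes the proof.

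\end{document}
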